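\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\textbf{Example}}
\newtheorem{rem}[thm]{\textbf{Remark}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\JP}{\underrightarrow{H}\underleftarrow{T}}
\newcommand{\GW}{\underleftarrow{H}\underrightarrow{T}}

\begin{document}
\title{Symplectic Tate homology via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albers, Cieliebak and Frauenfelder on the two symplectic Tate homologies of a Liouville domain. Its main assertion, the fixed point property over $\Q$, has so far been derived from a computation of the local equivariant Floer homology of each closed Reeb orbit. We replace this computation by an explicit chain homotopy, which counts the trajectories of the differential once more, each weighted by a winding number.
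\end{abstract}

\maketitle
\parindent=0pt
\parskip=4pt

\section{Introduction}

The rational Tate homology of a circle action on a compact manifold sees only the fixed points; see Atiyah and Bott \cite{AB}. Goodwillie \cite{Go} showed that free loop spaces behave differently, and Jones and Petrack \cite{JP} recovered the fixed point theorem by changing the completion. Both theories were brought into Floer homology by Albers, Cieliebak and Frauenfelder \cite{ACF} and, independently, by Zhao \cite{Zh}, who followed a proposal of Seidel \cite[Remark 8.1]{Se08}.

Let $(W,\lambda)$ be a Liouville domain of dimension $2n$. We write $V=W\cup([1,\infty)\times\p W)$ for its completion, $r$ for the coordinate on $[1,\infty)$, and again $\lambda$ for the extended form. A \emph{Liouville isomorphism} is a diffeomorphism of completions that preserves $\lambda$ up to the differential of a compactly supported function. Throughout, $u$ is a variable of degree $2$. The equivariant symplectic homology $SH^{S^1}(W)$ of \cite{Vi,BO} is a $\Z[u^{-1}]$-module, and its \emph{localization} is its inverse limit under the map $u^{-1}$. We prove the following result, which is \cite[Theorem 1.1]{ACF}.

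\begin{thm}\label{thm:main}
Let $W$ be a Liouville domain with $c_1(W)=0$.

(a) There are naturally defined graded $\Z[u,u^{-1}]$-modules $\JP(W)$ and $\GW(W)$, the Jones--Petrack and the Goodwillie version of symplectic Tate homology. Liouville isomorphisms induce isomorphisms of both.

(b) They are related by a natural $\Z[u,u^{-1}]$-linear map $\kappa\colon\JP(W)\to\GW(W)$.

(c) Over the rationals,
$$\JP_*(W;\Q)\cong H_{*+n}(W,\p W;\Q)\otimes_\Q\Q[u,u^{-1}].$$

(d) For every field $\mathfrak k$, the module $\GW(W;\mathfrak k)$ is the localization of $SH^{S^1}(W;\mathfrak k)$.
\end{thm}

Like Zhao, we work with the equivariant Floer complex of Seidel \cite{Se08} and Bourgeois--Oancea \cite{BO}. To it we apply the two double limits of \cite{ACF}. Then (b) and (d) are formal, and (a) is Seidel's continuation argument. The substance of the theorem is (c), where the action filtration reduces the task to showing that nonconstant orbits contribute nothing over $\Q$.

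The earlier proofs determine these contributions. In \cite{ACF}, Morse--Bott theory identifies them with the homology of infinite lens spaces with local coefficients. Zhao \cite[Proposition 6.2]{Zh} perturbs each orbit as in \cite{CFHW} and computes the local differential, with coherent orientations, for good and for bad orbits. C\^ot\'e and Kartal \cite{CK}, who also treat generalized cohomology theories, identify the local equivariant Floer homotopy type with a Thom spectrum. Related results are the vanishing of $u^{-1}$ on rational local equivariant Floer homology, due to Ginzburg and G\"urel \cite{GG}, and a sheaf theoretic analogue of (c), due to Li and Zhang \cite[Theorem 4.37]{LZ}.

Our argument leaves the local complex uncomputed. Near a nonconstant orbit there is an angular coordinate, so every nearby trajectory has a winding number. Start with the stationary cylinder over a perturbed orbit $x$ and rotate one of its ends. This yields a one-dimensional family of solutions, along which the winding number jumps exactly once, by the multiplicity $k$ of the orbit. So the family cannot close up. It ends in two broken trajectories of opposite signs whose winding numbers differ by $k$. In algebraic terms, a triangular operator with diagonal entries $\pm k$ is null-homotopic, and so the local complex is rationally acyclic.

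This argument, Proposition~\ref{prop:wind}, is the new step. It needs no Morse--Bott theory, no list of the perturbed orbits or trajectories, and no distinction between good and bad orbits. No sign is ever evaluated. Its model is the classical fact that the equivariant differential of an invariant angular form is a nonzero multiple of the equivariant parameter, compare \cite{AB,BV}. Weighted counts of trajectories are also a familiar device; Seidel \cite{Se18} uses them to build connections on equivariant Floer cohomology.

Besides basic Floer analysis we quote two results: the construction of the equivariant Floer complex (Theorem~\ref{thm:floer}), which is needed even to state (d), and the description of the Floer complex of a small Morse function. The appendix relates our model to the Rabinowitz model of \cite{ACF} and is not used in the proof.

\section{Algebraic preliminaries}

Let $R$ be a commutative ring. Modules are graded, and limits are taken degree by degree. An \emph{$S^1$-complex} is a finitely generated free $R$-module $C$ with a differential
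$$\p=\varphi_0+u^{-1}\varphi_1+u^{-2}\varphi_2+\cdots\qquad\text{on}\qquad \wh C:=C[u,u^{-1}],$$
where $\varphi_j\colon C\to C$ has degree $2j-1$. The sum is finite for degree reasons. Morphisms, and homotopies between them, are also required to have the form $\sum_{j\geq0}u^{-j}c_j$. They therefore descend to the quotient complexes
$$\wh C_m:=\wh C/u^{m-1}C[u^{-1}],\qquad m\in\Z .$$
These form an inverse system as $m\to-\infty$, and $u$ maps $\wh C_m$ isomorphically onto $\wh C_{m+1}$.

\begin{lemma}\label{lem:alg}
(a) The map $H(\wh C)\to\varprojlim_m H(\wh C_m)$ is an isomorphism.

(b) A degree zero endomorphism $T=\sum_{j\geq0}u^{-j}T_j$ of $\wh C$ is invertible if $T_0\colon C\to C$ is.
\end{lemma}

\textbf{Proof: }Both parts hold because $C$ occupies finitely many degrees. In any bounded range of degrees we have $\wh C=\wh C_m$ for $m\ll0$, which gives (a). Every term of $T_0^{-1}T-1$ raises the degree in $C$, so this operator is nilpotent, which gives (b). \hfill$\square$

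The \emph{localization} of an $R[u^{-1}]$-module $M$ consists, in degree $d$, of the sequences $v_i\in M_{d+2i}$, $i\geq0$, with $u^{-1}v_{i+1}=v_i$. On it $u^{-1}$ acts invertibly.

\section{$S^1$-equivariant Floer homology}

\subsection{The equivariant Floer complex}\label{ss:floer}

Let $S^1=\R/\Z$. For $H\colon S^1\times V\to\R$ we use the conventions
$$d\lambda(\cdot,X_H)=dH,\qquad \A_H(x)=\int x^*\lambda-\int_0^1H(t,x(t))\,dt .$$
We call $H$ \emph{admissible} if its $1$-periodic orbits are nondegenerate and $H=ar+\mathrm{const}$ outside a compact set, where the \emph{slope} $a>0$ is not the period of a closed Reeb orbit. The $1$-periodic orbits then form a finite set $\PP(H)$, which spans a free module $C(H)$. We fix a trivialization of the canonical bundle and grade by the Conley--Zehnder index $|x|$, normalized to be $n$ at the minimum of a small Morse function.

An element $\tau\in S^1$ acts on loops, Hamiltonians and loops of almost complex structures by the substitution $t\mapsto t-\tau$. It acts on $S^\infty=\bigcup_jS^{2j+1}$ by multiplication with $e^{2\pi i\tau}$. Write $z=(z_0,z_1,\dots)$ for points of $S^\infty$ and $e_0,e_1,\dots$ for the standard basis. \emph{Floer data} for $H$ are a smooth family $(H_z,J_z)_{z\in S^\infty}$ of Hamiltonians and loops of compatible almost complex structures such that
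\begin{itemize}
\item the family is $S^1$-equivariant and invariant under the shift $z\mapsto(0,z)$;
\item it equals $(H,J_{e_0})$ for $z$ near $e_0$ with $z_0>0$;
\item outside a compact subset of $V$, we have $H_z=H$, and $J_z$ is a fixed cylindrical structure $J$ with $dr\circ J=-\lambda$.
\end{itemize}

A \emph{flow line} is a curve $z(s)$ in $S^\infty$ obtained by normalizing $(e^{2\pi ls}c_l)_{l\geq0}$ for some $c\in S^\infty$. Each coordinate has constant argument and log-concave modulus, so flow lines in $S^{2j+1}$ have length at most $2(j+1)$.

For $x,y\in\PP(H)$ and $j\geq0$, consider pairs $(z,v)$ of a flow line and a map $v\colon\R\times S^1\to V$ with
\begin{gather*}
\p_sv+J_{z(s)}\bigl(\p_tv-X_{H_{z(s)}}\bigr)=0,\\
\lim_{s\to+\infty}(z,v)=(e_j,x),\qquad \lim_{s\to-\infty}(z,v)=\tau\cdot(e_0,y)\quad\text{for some }\tau\in S^1 .
\end{gather*}
Let $\M_j(x,y)$ be the space of nonconstant such pairs modulo translation in $s$. We call its elements \emph{trajectories from $x$ to $y$}, and $\tau$ their \emph{angle}. A trajectory is \emph{rigid} if $|x|-|y|+2j-1=0$. For $j=0$ these are the ordinary Floer trajectories, and the angle is $0$.

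The following statement summarizes the construction of equivariant symplectic homology in \cite[Section 2]{BO}; see also \cite[Section 8b]{Se08} and \cite{Gu,Zh}.

\begin{thm}\label{thm:floer}
Floer data can be made regular by an arbitrarily small perturbation. For regular data the following holds.

(a) The space $\M_j(x,y)$ is a manifold of dimension $|x|-|y|+2j-1$. In dimension zero it is finite, and its points $p$ carry signs $\epsilon(p)$.

(b) In dimension one it is the interior of a compact manifold $\overline\M_j(x,y)$. The boundary consists of the pairs $(p,q)\in\M_i(x,x')\times\M_{j-i}(x',y)$ of rigid trajectories, where $q$ is attached to $p$ after rotation by the angle of $p$. The product $\epsilon(p)\epsilon(q)$ takes opposite values at the two ends of each interval. Hence the signed counts $\langle\varphi_jx,y\rangle$ of rigid trajectories make $C(H)$ an $S^1$-complex.

(c) If the slope of $H_+$ is at most that of $H_-$, the same count for generic $s$-dependent data with nonincreasing slope defines a continuation morphism $\sum_ju^{-j}c_j\colon\wh C(H_+)\to\wh C(H_-)$, in which $c_0$ is the ordinary continuation map. Up to homotopy, these morphisms are unique, compatible with composition, and the identity for equal data.

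(d) As a $\Z[u^{-1}]$-module, $SH^{S^1}(W)=\varinjlim_H H(\wh C_0(H))$.
\end{thm}

\subsection{Stationary solutions}

Let $(H_s,J_s)$ be a continuation homotopy between admissible Hamiltonians $H_\pm$ at $s=\pm\infty$. A solution $v$ of Floer's equation with limits $x$ at $+\infty$ and $y$ at $-\infty$ has energy
\begin{equation}\label{eq:energy}
E(v):=\iint|\p_sv|^2\,ds\,dt=\A_{H_+}(x)-\A_{H_-}(y)+\iint(\p_sH_s)(t,v)\,ds\,dt .
\end{equation}
We shall use the following standard consequence twice.

\begin{lemma}\label{lem:stat}
Suppose that $\p_sH_s\leq0$, that $H_s$ is independent of $s$ near $x$, and that $\A_{H_-}(y)\geq\A_{H_+}(x)$. If $y\neq x$, there is no solution from $x$ to $y$, broken or unbroken. If $y=x$, there is exactly one; it is unbroken and its linearized operator is bijective. These conclusions survive small perturbations of $(H_s,J_s)$ that change $H_s$ only in a given compact subset of $\R\times S^1\times V$.
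\end{lemma}

\textbf{Proof: }By \eqref{eq:energy} a possibly broken solution has total energy zero, so it is the stationary cylinder $v(s,t)=x(t)$. Its linearized operator has index zero. If $\xi$ lies in the kernel and $Q$ is the Hessian of the action at $x$, then $\frac{d}{ds}Q(\xi,\xi)=2\|\p_s\xi\|^2$. As $\xi$ decays at both ends, it vanishes. The last assertion follows from Floer compactness and the implicit function theorem. \hfill$\square$

After fixing the translation, the flow line of a trajectory in $\M_1(x,y)$ is the normalization of $(e^{2\pi i\tau},e^{2\pi s})$. So the trajectories of a given angle $\tau$ are the solutions of one continuation equation between $H$ and $\tau\cdot H$. We now choose the data so that Lemma~\ref{lem:stat} applies at $\tau=0$. Writing $z_l=|z_l|e^{2\pi i\tau_l}$, consider as in \cite{BO} the \emph{join family}
\begin{equation}\label{eq:join}
H_z=\sum_l\beta_l(z)\,\tau_l\cdot H .
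\end{equation}
Here $(\beta_l)$ is the partition of unity proportional to $\prod_i\chi(|z_i|/|z_l|)$, read as $0$ if $z_l=0$, and $\chi\colon\R\to[0,1]$ is a nonincreasing cutoff function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

On the flow line of angle $0$ this family is constantly $H$. Hence all regular data sufficiently close to \eqref{eq:join} and a given family $J_z$ have the following property.

\begin{itemize}
\item[$(*)$] Let $|y|=|x|$ and $\A_H(y)\geq\A_H(x)$. If $y\neq x$, the angle $\tau\colon\overline\M_1(x,y)\to S^1$ has no zero. If $y=x$, it has exactly one zero. This is an interior point, and $\tau$ is a local coordinate there.
\end{itemize}

\subsection{Winding numbers}

Fix regular data satisfying $(*)$. Let $P\subset\PP(H)$ be a set of orbits, $N\subset V$ an open set and $\theta\colon N\to S^1$ a continuous map such that
\begin{enumerate}
\item[(i)] each $x\in P$ lies in $N$, and $k(x):=\deg(\theta\circ x)$ is invertible in $R$;
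\item[(ii)] if $x,y\in P$ and there are rigid trajectories from $x$ to $x'$ and from $x'$ to $y$, then $x'\in P$;
\item[(iii)] for $x,y\in P$, all cylinders in $\M_0(x,y)$ and $\M_1(x,y)$ lie in $N$.
\end{enumerate}
By (ii), the matrix entries of the $\varphi_j$ between elements of $P$ make the span $C_P$ of $P$ an $S^1$-complex.

\begin{prop}\label{prop:wind}
The complex $\wh C_P$ is acyclic.
\end{prop}

\textbf{Proof: }After a homotopy of $\theta$ we may assume that $\theta(x(0))=0$ for all $x\in P$. Let $p=(z,v)\in\M_j(x,y)$ with $x,y\in P$ and $j\in\{0,1\}$, and represent its angle by $\tau\in[0,1)$. Let $\ell_p$ be the path in $N$ from $y(0)$ to $x(0)$ which first follows $t\mapsto y(-t)$ for $0\leq t\leq\tau$, and then $s\mapsto v(s,0)$. The \emph{winding number} of $p$ is
$$w(p):=\deg(\theta\circ\ell_p)\in\Z .$$
It has three properties.

(1) It is locally constant on $\M_0(x,y)$ and on $\{\tau\neq0\}\subset\M_1(x,y)$, because there $\ell_p$ varies continuously.

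(2) If the angle crosses $0$ along a path in $\M_1(x,y)$, then $w$ jumps by $\pm k(y)$. Indeed, the first part of $\ell_p$ shrinks to a point as $\tau\searrow0$, and it tends to the reversed loop $y$ as $\tau\nearrow1$.

(3) Near a boundary point $(p,q)$ of a one-dimensional $\overline\M_j(x,y)$, of nonzero angle if $j=1$, the winding number equals $w(p)+w(q)$. Here the intermediate orbit lies in $P$ by (ii). If $p\in\M_0$, the paths converge to the concatenation of $\ell_q$ and $\ell_p$. If $p\in\M_1$ has angle $\tau$, the limiting path crosses the cylinder of $q$ along $t=-\tau$ instead of $t=0$. The restriction of this cylinder to $[-\infty,\infty]\times[-\tau,0]$ is then a homotopy in $N$ to the concatenation.

Define $h_0,h_1\colon C_P\to C_P$ by counting the same rigid trajectories as $\varphi_0,\varphi_1$, with weights $\epsilon(p)w(p)$ in place of $\epsilon(p)$. Put
$$S:=\varphi_0h_0+h_0\varphi_0,\qquad T_0:=\varphi_0h_1+h_1\varphi_0+\varphi_1h_0+h_0\varphi_1 .$$
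The matrix entries $\langle Sx,y\rangle$ and $\langle T_0x,y\rangle$ are the sums
$$\sum_{(p,q)}\epsilon(p)\epsilon(q)\bigl(w(p)+w(q)\bigr)$$
over the boundaries of the one-dimensional spaces $\overline\M_0(x,y)$ and $\overline\M_1(x,y)$, respectively. By (1), (3) and Theorem~\ref{thm:floer}(b), the two ends of every interval in $\overline\M_0(x,y)$ cancel. The same holds for every interval in $\overline\M_1(x,y)$ on which the angle has no zero. Thus $S=0$, and $(*)$ gives
$$\langle T_0x,y\rangle=0\qquad\text{if } y\neq x\text{ and }\A_H(y)\geq\A_H(x).$$
In $\overline\M_1(x,x)$ only the component through the unique zero of the angle can contribute. On it $w$ jumps exactly once, by $\pm k(x)\neq0$, so it is not a circle. It is therefore an interval, whose ends have opposite signs and winding numbers differing by $\pm k(x)$. Hence
\begin{equation}\label{eq:diag}
\langle T_0x,x\rangle=\pm k(x).
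\end{equation}
If we order $P$ by action, $T_0$ is thus triangular with invertible diagonal entries.

Finally set $h:=uh_0+h_1$. Since $S=0$, the chain map $T:=\p h+h\p$ has the form $T_0+u^{-1}T_1+\cdots$. It induces zero on homology, and it is invertible by Lemma~\ref{lem:alg}(b). So the homology vanishes. \hfill$\square$

\begin{ex}
Let us compare \eqref{eq:diag} with the computation it replaces. The perturbation of \cite{CFHW} splits a $k$-fold covered orbit into two orbits $\hat x,\check x$ with $|\hat x|=|\check x|+1$. Write $\varphi_0\hat x=A\check x$, $\varphi_1\check x=B\hat x$, $h_0\hat x=A'\check x$ and $h_1\check x=B'\hat x$. According to \cite{ACF,Zh}, the pair $(A,B)$ is $(0,\pm k)$ for a good orbit and $(\pm2,0)$ for a bad one. Equation \eqref{eq:diag} reads $AB'+A'B=\pm k$. It shows in both cases at once that $(A,B)\neq(0,0)$, which is all that matters over $\Q$.
\end{ex}

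\section{Symplectic Tate homology}

\subsection{Definition and basic properties}

The groups $HT_m(H):=H(\wh C_m(H))$ form a direct system in $H$, ordered by slope, and an inverse system in $m$. Following \cite{ACF}, we take the limits in both orders:
$$\JP(W):=\varinjlim_H\varprojlim_m HT_m(H),\qquad \GW(W):=\varprojlim_m\varinjlim_H HT_m(H).$$
The isomorphisms $u\colon HT_m(H)\to HT_{m+1}(H)$ commute with all structure maps and make both groups $\Z[u,u^{-1}]$-modules. An element of $\JP(W)$ is represented by a compatible sequence $\xi_m\in HT_m(H)$ for a single $H$. Passing to the direct limit in each term defines the $\Z[u,u^{-1}]$-linear map
$$\kappa\colon\JP(W)\to\GW(W).$$

\begin{prop}\label{prop:inv}
A Liouville isomorphism induces canonical isomorphisms of the modules $\JP$ and $\GW$, and these commute with $\kappa$.
\end{prop}

\textbf{Proof: }Our data do not depend on $z$ at infinity, so the argument of \cite[Section 3]{Se08} applies. We recall it. Use the isomorphism to identify the two completions and to transport the grading. The Liouville forms then agree at infinity, and only the radial coordinates $r,r'$ differ. Both are positive and homogeneous of degree one under the Liouville flow.

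Join them by such functions $r_s$, independent of $s$ outside a compact interval $I$. At infinity take $H_s=a(s)r_s+\mathrm{const}(s)$, and take $J_s$ cylindrical with $dr_s\circ J_s=-\lambda$. For a solution $v$ and $\rho:=r_s(v)$, Floer's equation gives
$$\p_s\rho=\dot r_s+\lambda(\p_tv)-a\rho,\qquad \p_t\rho=-\lambda(\p_sv),$$
where a dot denotes the derivative in the parameter $s$. Therefore
$$\Delta\rho=|\p_sv|^2+d\dot r_s(\p_sv)+\ddot r_s-a\dot r_s-\dot a\rho\geq\bigl(-\dot a-C(1+a)\bigr)\rho ,$$
because $|\dot r_s|$, $|\ddot r_s|$ and $|d\dot r_s|^2$ are bounded by a multiple of $r_s$. So the maximum principle holds if $\dot a\leq0$ everywhere and $-\dot a\geq C(1+a)$ on $I$. We obtain continuation morphisms from any Hamiltonian of either system to those of sufficiently large slope in the other.

The constant $C$ is uniform in compact families of interpolations. Hence the homotopies of Theorem~\ref{thm:floer}(c) also exist, once the slope of the target has been increased further. After such an increase, which does not depend on $m$, the induced maps on $HT_m$ are independent of choices and commute with the structure maps, and going back and forth gives a structure map. They thus induce mutually inverse maps on both double limits, commuting with $u$ and $\kappa$. For the same reason they respect composition of Liouville isomorphisms. \hfill$\square$

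Parts (a) and (b) of Theorem~\ref{thm:main} are now established.

\subsection{Localization properties}

We begin with part (d), which holds over any ring.

\begin{prop}
The module $\GW(W;R)$ is the localization of $SH^{S^1}(W;R)$.
\end{prop}

\textbf{Proof: }Multiplication by $u^i$ identifies $\wh C_{-i}(H)$ with $\wh C_0(H)$, compatibly with continuation. Under these identifications the projection $\wh C_{-i-1}(H)\to\wh C_{-i}(H)$ becomes the action of $u^{-1}$ on $\wh C_0(H)$. By Theorem~\ref{thm:floer}(d), the inverse system $\varinjlim_HHT_{-i}(H)$, $i\geq0$, is therefore the one that defines the localization. \hfill$\square$

For part (c), choose a positive Morse function $K_0$ on $V$ that equals $r$ outside $W$, and a generic time-independent $J$ that is cylindrical at infinity. Put $K=\eps K_0$. For small $\eps>0$, the $1$-periodic orbits of $K$ are its critical points, the pair $(K,J)$ is regular, and its Floer complex is the Morse complex of $-K$, with homology $H_{*+n}(W,\p W)$; see \cite{Fl,SZ,Vi}.

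We use the constant data $(H_z,J_z)=(K,J)$. The equations for $z$ and $v$ then decouple, so these data are regular, and a nonempty $\M_j$ has dimension at least $2j-1$. Thus $\varphi_j=0$ for $j\geq1$, and
$$H_*(\wh C(K);\Q)=H_{*+n}(W,\p W;\Q)\otimes_\Q\Q[u,u^{-1}].$$
On the other hand, $\JP(W;\Q)=\varinjlim_HH(\wh C(H);\Q)$ by Lemma~\ref{lem:alg}(a). By Proposition~\ref{prop:inv} we may move $\p W$ slightly inside $V$ and assume that all closed Reeb orbits are nondegenerate. So Theorem~\ref{thm:main}(c) follows from the next statement.

\begin{prop}\label{prop:fix}
Assume that all closed Reeb orbits on $\p W$ are nondegenerate. Then for every admissible $H$ of slope $a>\eps$, the continuation morphism $c\colon\wh C(K)\to\wh C(H)$ induces an isomorphism on rational homology.
\end{prop}

\textbf{Proof: }By Theorem~\ref{thm:floer}(c) it suffices to treat one $H$ of slope $a$, with data of our choice.

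\textbf{Step 1: The Hamiltonian. }Let $G$ equal $K$ on $W$ and $g(r)$ outside $W$, where $g=\eps r$ on $[1,2]$, $g''>0$ on $(2,3)$, and $g'=a$ on $[3,\infty)$. The constant orbits of $G$ are the critical points of $K$, and they have negative action. The nonconstant orbits have action $rg'-g>0$, and they cover finitely many disjoint embedded circles. Only finitely many action values occur. Let $N$ be a union of disjoint open tubular neighbourhoods of these circles, with closure in $\{2<r<3\}$. Let $\theta\colon N\to S^1$ retract each neighbourhood onto its core circle.

Take a sequence of admissible Hamiltonians $H$ that agree with $G$ outside $N$ and converge to $G$ in $C^\infty$. Since $G$ is autonomous, their join families \eqref{eq:join} converge to $G$ as well. We can therefore choose regular data satisfying $(*)$ that equal $(G,J)$ outside a fixed compact set and converge to $(G,J)$ in $C^\infty$ over each sphere $S^{2j+1}$. All assertions below concern sufficiently late terms of this sequence, and $o(1)$ refers to it.

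By the Arzel\`a--Ascoli theorem, each $x\in\PP(H)$ is either a critical point of $K$ or close to a nonconstant orbit of $G$. In the second case $x$ lies in $N$, and $k(x)=\deg(\theta\circ x)$ is, up to sign, the multiplicity of that orbit. In particular $k(x)\neq0$. In both cases define the \emph{level} $b(x)$ as the action of the corresponding orbit of $G$, so that $\A_H(x)=b(x)+o(1)$.

\textbf{Step 2: The filtration. }Flow lines in $S^{2j+1}$ have bounded length, and the derivative of $H_z$ with respect to $z$ tends to zero. So for fixed $j$, equation \eqref{eq:energy} gives
\begin{equation}\label{eq:level}
E(v)=b(x)-b(y)+o(1)\qquad\text{uniformly on }\M_j(x,y).
\end{equation}
The Conley--Zehnder indices stay bounded along the sequence, because the linearized flows converge. Hence rigid trajectories occur only for $j$ in a fixed finite range. As there are finitely many levels, \eqref{eq:level} shows that $b(y)\leq b(x)$ for every rigid trajectory. So the elements $u^lx$ with $b(x)\leq b$ span subcomplexes $F^b$, which form a finite filtration of $\wh C(H)$.

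\textbf{Step 3: The constant orbits. }We claim that $c$ maps $\wh C(K)$ isomorphically onto $F^0$. Define $c$ using a sufficiently small regular perturbation of the homotopy $K+\chi(s)(H_z-K)$. Since $G\geq K$ and $\chi'\leq0$, the argument of Step 2 gives $E(v)\leq b(x)-b(y)+o(1)$ for the solutions counted by $c$. Here $b(x)<0$, so $c$ takes values in $F^0$.

Both $\wh C(K)$ and $F^0$ are spanned over $\Q[u,u^{-1}]$ by the critical points of $K$. We have $H\geq K$, because $G>K$ on the closure of $N$, and $H=K$ near the critical points. By Lemma~\ref{lem:stat}, $c_0$ is triangular with diagonal entries $\pm1$. The claim follows from Lemma~\ref{lem:alg}(b).

\textbf{Step 4: The nonconstant orbits. }The remaining quotients of the filtration are the complexes $\wh C_P$, where $P$ is the set of orbits of one level $b>0$. We apply Proposition~\ref{prop:wind} with $R=\Q$. Condition (i) was checked in Step 1, and (ii) follows from Step 2.

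Suppose that (iii) fails along a subsequence. After translation in $s$, we find cylinders $v$ between orbits of level $b$, with $j\leq1$, whose loops $v(0,\cdot)$ are not contained in $N$. By \eqref{eq:level} their energies tend to zero. They stay in a compact set by the maximum principle, and exactness excludes bubbling. So a subsequence converges in $C^\infty_{\rm loc}$ to an $s$-independent solution, that is, to a $1$-periodic orbit of $G$. The energy identity on $[0,\infty)\times S^1$ shows that this orbit has action $b>0$. It therefore lies in the open set $N$, which is a contradiction.

Thus each $\wh C_P$ is acyclic over $\Q$. By the long exact sequences of the filtration, so is $\wh C(H)/F^0$. Together with Step 3 this proves the proposition, and with it Theorem~\ref{thm:main}. \hfill$\square$

\appendix

\section{The Rabinowitz model}

In \cite{ACF} the role of our flow lines is played by the gradient lines of the Rabinowitz action functional of the unit circle in $\C$. In terms of Fourier coefficients $\zeta=(\zeta_l)_{l\in\Z}$ and a multiplier $\eta\in\R$, these solve
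\begin{equation}\label{eq:rab}
\zeta_l'=2\pi(l-\eta)\zeta_l,\qquad \eta'=-\pi(\|\zeta\|^2-1).
\end{equation}
The rest points form the circles $(S^1\cdot e_l,\,l)$, of action $\pi l$, and $u$ acts by shifting the index. The two parameter spaces agree. The proof is a reduction to an equation of Kazdan--Warner type, an idea also used in \cite{Fr}.

\begin{lemma}\label{lem:rab}
The map $(\zeta,\eta)\mapsto z=\zeta/\|\zeta\|$ is a diffeomorphism from the solutions of \eqref{eq:rab} joining the circles $0$ and $j$ onto the flow lines joining $S^1\cdot e_0$ and $S^1\cdot e_j$.
\end{lemma}

\textbf{Proof: }By the first equation, $\zeta(s)$ is a positive multiple of $(e^{2\pi ls}c_l)_l$. The limits force $c_l=0$ unless $0\leq l\leq j$, so $z$ is a flow line. Conversely, given $z$, write $\zeta=e^\sigma z$. The function $\mu=\sum_ll|z_l|^2$ increases from $0$ to $j$, and \eqref{eq:rab} becomes
$$\eta=\mu-\sigma'/2\pi,\qquad \sigma''=2\pi^2(e^{2\sigma}-1)+2\pi\mu' .$$
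By the maximum principle there is at most one solution with $\sigma(\pm\infty)=0$. To find one, minimize the convex functional
$$\int_\R\Bigl(\tfrac12(\sigma')^2+\pi^2(e^{2\sigma}-1-2\sigma)+2\pi\mu'\sigma\Bigr)ds$$
on $W^{1,2}(\R)$. If $\|\sigma\|_\infty\geq1$, the inequality of arithmetic and geometric means bounds the contribution of the first two terms below by a positive multiple of $\|\sigma\|_\infty^{3/2}$. The last term contributes at least $-2\pi j\|\sigma\|_\infty$. So sublevel sets are bounded in $L^\infty$, hence in $W^{1,2}$, and a minimizer exists. It lies in $W^{2,2}$, so $\sigma$ and $\sigma'$ tend to zero at both ends. It depends smoothly on $z$, because the linearization $-\p_s^2+4\pi^2e^{2\sigma}$ is invertible. \hfill$\square$

\begin{rem}
For almost complex structures that depend only on $\zeta/\|\zeta\|$, Lemma~\ref{lem:rab} identifies the trajectories of \cite{ACF} with the pairs $(z,v)$ of Section~\ref{ss:floer}. Truncating the Rabinowitz action at $\pi m$ corresponds to forming $\wh C_m$. The only remaining difference is the Hamiltonian, which in \cite{ACF} is autonomous and quadratic, treated with cascades, and truncated at an action $b$.

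Take this Hamiltonian to be a convex function of $r$ at infinity. For large $b$, the maximum principle identifies the truncated complex with that of the Hamiltonian extended linearly beyond the last orbit of action at most $b$. Continuation morphisms with cascades at one end compare the latter with $\wh C(H)$ for an admissible $H$ of the same slope. This identifies the two double limits, and $\kappa$, with those of \cite{ACF}. The last step is the usual independence of Floer homology from the Hamiltonian, including Morse--Bott ones (compare \cite{BO09}), on which the definition in \cite{ACF} also rests. We do not reprove it here.
\end{rem}

\end{document}
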